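\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lca}{lca}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\an}[1]{\langle #1\rangle}

\title{Leaf Powers and Pairwise Compatibility Graphs\\ Have No Implicit Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

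\begin{abstract}
A $k$-leaf power records which pairs of leaves of a tree are within distance $k$. We prove that the $k$-leaf powers on $n$ vertices have adjacency labels of $O(\log n)$ bits if and only if $k=O(\log n)$. When $k$ is unrestricted, $(\log n)^{5/4-o(1)}$ bits are necessary. The same lower bound follows for pairwise compatibility graphs, their multi-interval generalizations, and powers of trees. Leaf powers are therefore a counterexample to the implicit graph conjecture: they form a hereditary class with $2^{O(n\log n)}$ graphs on $n$ vertices, and they have no induced-universal graphs of polynomial size.
\end{abstract}

\section{Introduction}

When a graph comes from a simple metric space, one expects each vertex to have a short description, its position, from which its adjacencies can be read. An interval graph is described by two integers per vertex. A forest is described by giving each vertex its own name and the name of its parent. Muller~\cite{Muller} and Kannan, Naor and Rudich~\cite{KNR} made this precise. A class of graphs has an \emph{implicit representation} if the vertices of its $n$-vertex graphs can be given labels of $O(\log n)$ bits so that the adjacency of two vertices depends only on their labels. Equivalently, a single graph of size $n^{O(1)}$ contains all these graphs as induced subgraphs.

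This paper is about the graphs that come from tree metrics. A graph is a \emph{$k$-leaf power} if its vertices are the leaves of a tree and two of them are adjacent exactly when their distance is at most $k$~\cite{NRT}. It is a \emph{leaf power} if this holds for some $k$. Asking instead that the distance lie in an interval gives the \emph{pairwise compatibility graphs} (PCGs)~\cite{KMP}. Both classes originate in phylogenetics, and much of the work on them has looked for descriptions that are simpler than the tree itself.

Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} showed that no characterization of these classes can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$. Their result covers the classes $GLP(q)$ defined by any fixed number $q$ of thresholds. It does not rule out a short description of each vertex, which might exist and be hard to find. Counting does not rule it out either. The classes are hereditary and \emph{factorial}, meaning that they have $2^{O(n\log n)}$ graphs on $n$ vertices. The \emph{implicit graph conjecture}~\cite{KNR,Spinrad} predicted an implicit representation for every such class. Hatami and Hatami~\cite{HH} disproved the conjecture with classes generated by random graphs, and their argument does not decide it for any class given in advance.

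We show that leaf powers have no implicit representation, and we determine the thresholds $k$ for which one exists. Let $\beta(n,k)$ be the least label length for the $n$-vertex $k$-leaf powers. Logarithms are in base $2$.

\begin{theorem}\label{thm:main}
Let $n\ge 8$ and $k\ge 2$, and put $\rho=\log\bigl(4+\min\{k,n\}/\log n\bigr)$. Then
\[
\Omega\!\left(\frac{\rho^{1/4}}{(\log\rho)^{3/4}}\,\log n\right)\ \le\ \beta(n,k)\ \le\ O(\rho\log n).
\]
In particular, for $k=k(n)$, we have $\beta(n,k)=O(\log n)$ if and only if $k=O(\log n)$.
\end{theorem}

The lower bound is unconditional. It assumes nothing about how the labels are computed or decoded.

\begin{cor}\label{cor:classes}
Each of the following classes needs labels of $\Omega\bigl((\log n)^{5/4}/(\log\log n)^{3/4}\bigr)$ bits, and hence has no induced-universal graphs of polynomial size:
\begin{itemize}
\item leaf powers;
\item pairwise compatibility graphs, and $GLP(q)$ for every $q$;
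\item powers of trees;
\item graphs of mim-width $1$.
\end{itemize}
\end{cor}

For fixed $q$, the class $GLP(q)$ has labels of $O(\log^2 n)$ bits (Lemma~\ref{lem:upper}). We do not determine the right exponent between $5/4$ and $2$. Since labels can be concatenated, the corollary also shows that leaf powers are not Boolean combinations of a bounded number of interval graphs, permutation graphs, or graphs from any other class with an implicit representation.

\subsection{Overview of the Lower Bound}

A leaf power can be specified by a rooted tree with a value on each leaf and a threshold on each internal node. Two leaves are adjacent if their values add up to at most the threshold of their lowest common ancestor. We hide a random $w$-bit secret in each threshold. Any $r$ vertices have fewer than $r$ lowest common ancestors, so their adjacencies reveal little about the secrets, and counting induced subgraphs is of no use.

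We instead follow the entropy of the label of one random vertex $p$ while revealing the labels of other vertices. Suppose that $p$ and $q$ play symmetric roles, and that their labels together determine a bit that is still unknown. Then revealing this bit and the label of $q$ lowers the entropy of the label of $p$ by a constant. We show that a single secret allows this to be repeated until the entropy has dropped by $\Omega(\sqrt w)$.

The main difficulty is to add up these drops over the levels of the tree. To keep the symmetry between $p$ and $q$, whatever was revealed for $p$ at earlier levels must also be revealed for $q$, and these extra labels might expose the next secret. We control them by placing the secrets of consecutive levels in different digits of the thresholds. One level then multiplies the number of vertices by only $w^{O(1)}$ on average, while it adds $\Omega(\sqrt w)$ bits to the label length. Section~\ref{sec:block} carries this out. In Section~\ref{sec:stack} we stack many small copies of the construction and prove that their costs add up, which gives the bound for every $k$.

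\subsection{Related work}

\paragraph{The implicit graph conjecture:} The classes of Hatami and Hatami~\cite{HH} need labels of $n^{1/2-\delta}$ bits. Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDSZZ} found factorial classes closed under subgraphs that need $\Omega(\log^2 n)$ bits. Both proofs show that there are more candidate classes than short labeling schemes can serve.

\paragraph{Labels for tree distances:} Labels of $\Theta(\log^2 n)$ bits are necessary and sufficient to compute exact distances in trees~\cite{Peleg,GPPR}. Freedman, Gawrychowski, Nicholson and Weimann~\cite{FGNW} studied labels that return the distance whenever it is at most $k$, and obtained the bound $O(\log n\cdot\log(k/\log n))$ for $k\ge2\log n$. The upper bound of Theorem~\ref{thm:main} comes from this line of work. The lower bounds in these papers use the fact that the decoder outputs a distance, and they do not apply to a decoder that outputs one bit.

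\paragraph{Geometric graphs:} Alon~\cite{Alon} and Cardinal and Sharir~\cite{CS} gave sublinear labels for graphs defined by polynomial inequalities. For linear inequalities, $O(\log n)$ bits suffice~\cite{CS}. Adjacency in a leaf power is one linear inequality whose constant term is selected by a tree, so our result shows that this last theorem does not survive such a selection.

\paragraph{Techniques:} Summing the contributions of the levels of a tree goes back to Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR}. The problem that we meet at a single node is a relative of the number-on-the-forehead problems of Chandra, Furst and Lipton~\cite{CFL}, in the simultaneous messages model~\cite{BGKL}. Twice we condition on random samples to remove correlations, an idea known as pinning or correlation rounding~\cite{Montanari,RT}. Section~\ref{sec:stack} uses message compression~\cite{HJMR,LE}, as is common in direct sum theorems for communication complexity.

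\section{Labeling Leaf Powers}

We write $[r]=\{1,\dots,r\}$. A tree witnessing that $G$ is a $k$-leaf power is a \emph{leaf root} of $G$. We allow positive integer edge lengths, since edges can be subdivided. Following~\cite{DLN}, a graph is in $GLP(q)$ if its vertices are the leaves of a positively weighted tree and there are thresholds $\theta_1<\dots<\theta_q$ such that two vertices are adjacent exactly when their distance is at most $\theta_i$ for an odd number of indices $i$. The class $GLP(1)$ consists of the leaf powers and $GLP(2)$ of the PCGs, and $GLP(q)\subseteq GLP(q+1)$~\cite{DLN}. These classes are hereditary.

A \emph{labeling scheme} of length $\beta$ for a set of graphs is a Boolean function $A$ on pairs of $\beta$-bit strings with the following property. Each graph in the set has a map $L$ from its vertices to $\{0,1\}^\beta$ such that distinct vertices $u,v$ are adjacent if and only if $A(L(u),L(v))=1$. Adding an isolated vertex to a $k$-leaf power gives a $k$-leaf power, so a scheme for $n$ vertices also serves all smaller graphs.

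\subsection{Basic Properties}

A \emph{rooted model} of $G$ is a rooted tree with leaf set $V(G)$, an integer $\val(u)$ for each leaf $u$, and an integer $\theta(z)$ for each internal node $z$. We require that $\theta$ strictly increase from parent to child, and that for $u\ne v$,
\[
uv\in E(G)\iff \val(u)+\val(v)\le\theta(\lca(u,v)).
\]

\begin{lemma}\label{lem:model}
If $G$ has a rooted model whose numbers have absolute value at most an integer $\Lambda\ge1$, then $G$ is a $k$-leaf power for every $k\ge 8\Lambda$.
\end{lemma}

\begin{proof}
Assign the number $\theta(z)$ to each internal node $z$ and $2\val(u)+4\Lambda$ to each leaf $u$. These numbers strictly increase away from the root. Let the length of an edge be the difference between the numbers at its ends. The distance between leaves $u$ and $v$ is then
\[
2\bigl(\val(u)+\val(v)-\theta(\lca(u,v))\bigr)+8\Lambda .
\]
This is even, so the subtree spanned by $V(G)$ is a leaf root for both $k=8\Lambda$ and $k=8\Lambda+1$. Lengthening each pendant edge by $1$ raises the threshold by $2$.
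\end{proof}

\begin{lemma}\label{lem:upper}
For fixed $q$, the class $GLP(q)$ has $2^{O(n\log n)}$ graphs on the vertex set $[n]$, and it has labels of $O(\log^2 n)$ bits. Moreover, $\beta(n,k)=O(\rho\log n)$.
\end{lemma}

\begin{proof}
After suppressing the nodes of degree $2$, the tree has fewer than $2n$ nodes, so it has $2^{O(n\log n)}$ possible shapes. For each shape, the graph is determined by the signs of at most $qn^2$ linear forms in at most $2n+q$ variables. These forms have $(qn^2)^{O(n+q)}$ sign patterns.

For the labels, it is enough to handle one threshold $\theta$. Decompose the tree recursively at centroids, as in~\cite{Peleg}. A leaf $u$ belongs to $O(\log n)$ parts. For each of them, store the name of its centroid $z$, and the ranks of $d_T(u,z)$ and $\theta-d_T(u,z)$ in the set of all such numbers for leaves of that part. The last centroid $z$ common to $u$ and $v$ lies on the path between them, and the ranks tell whether $d_T(u,z)\le\theta-d_T(v,z)$.

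This gives the last statement for $k>n$. For $k\le n$, shorten every path of degree-$2$ nodes to length at most $k+1$, obtaining an unweighted leaf root with at most $n'=4n^2$ nodes. By~\cite{FGNW}, for $k'\ge2\log n'$ such trees have labels of $O(\log n'\cdot\log(k'/\log n'))$ bits that return the distance if it is at most $k'$, and report that it is larger otherwise. Take $k'=\max\{k,\lceil2\log n'\rceil\}$.
\end{proof}

\begin{remark}
Every leaf power has a rooted model: root a leaf root at an internal node, let $\val$ be the depth, and let $\theta$ be twice the depth plus $k$. This yields a variant of the embedding of trees in the hyperbolic plane~\cite{Sarkar}. Number the children of each node, and let $i_z(u)$ be the child of $z$ leading to $u$. Put $x_u=\sum_z i_z(u)\varepsilon^{\theta(z)+1/2}$, summed over the proper ancestors of $u$, and $r_u=\varepsilon^{2\val(u)}$. The disks with centers $(x_u,r_u),(x_v,r_v)$ and radii $r_u,r_v$ meet if and only if $|x_u-x_v|\le2\varepsilon^{\val(u)+\val(v)}$. For small $\varepsilon>0$ this is the adjacency condition. Thus leaf powers are intersection graphs of disks tangent to a line, and our lower bound applies to those as well.
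\end{remark}

\section{Leaf Powers Need Long Labels}\label{sec:block}

All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information. Besides the chain rule and the fact that conditioning does not increase entropy, we use that for independent $D_1,\dots,D_r$ and any $X$,
\begin{equation}\label{eq:super}
\sum_{i} I(D_i;X)\le I(D_1,\dots,D_r;X)\le H(X).
\end{equation}

\subsection{The Hidden Shift Problem}

We first isolate what happens at one node of the tree. Let $w\ge2$ and $W=2^w$, and let $\Xi$ be a finite set whose elements we call \emph{tails}. A \emph{point} is a triple $(s,\alpha,\xi)$ with $s\in\{0,1\}$, $\alpha\in\{0,\dots,W-1\}$ and $\xi\in\Xi$. Its \emph{position} is $(s,\alpha)$.

A random variable $\Omega$ determines a uniform \emph{shift} $d\in\{0,\dots,W-1\}$. For each point $v$, it also determines a \emph{label} $L(v)$ with $H(L(v))\le c$, and arbitrary \emph{side information} $Y(v)$. A pair of tails $(\xi,\xi')$ is \emph{decisive} if, for all $\alpha,\alpha'$, the truth of $\alpha-\alpha'\le d$ is a function of $L(0,\alpha,\xi)$ and $L(1,\alpha',\xi')$. The function may depend on the two points. For a random point $v$, we write $\an v=(v,Y(v))$.

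Draw a point $p$ and tails $\xi_1,\dots,\xi_N$ uniformly, independently of each other and of $\Omega$. Let $p_r$ have the position of $p$ and the tail $\xi_r$. Let $\bY_r$ consist of $\xi_1,\dots,\xi_r$ and the side information of all points with one of these tails. Define the \emph{gain} and the \emph{leak} by
\[
g=I\bigl(L(p);\ \bY_N,L(p_1),\dots,L(p_N)\ \big|\ \an p\bigr),
\qquad
\lambda=I\bigl(d;\ \an p,\bY_N\bigr).
\]

\begin{lemma}\label{lem:shift}
If at least half of the pairs of tails are decisive and $N\ge10w(w+c)$, then $g+\lambda+1\ge\sqrt w/400$.
\end{lemma}

The rest of this subsection proves the lemma. We reveal $d$ from its most significant bit. Whenever the next bit is still uncertain, we reveal the labels of four more points. We show that each such step contributes a constant to the gain, and that each revealed label exposes at most $g+1$ bits of $d$.

\paragraph{Cells and boxes.} For $i\in[w]$, let $\alpha^{(i)}=\lfloor\alpha/2^{w-i}\rfloor$ be the number formed by the first $i$ bits of $\alpha$. The \emph{$i$-cell} $(s,C)$ is the set of points $(s,\alpha,\xi)$ with $\alpha^{(i)}\equiv C\pmod{2^i}$. An \emph{$i$-box} is the union of two $i$-cells $(0,C)$ and $(1,C-d^{(i)})$. Write $p=(s,\alpha,\xi)$. Let $Q_i$ be the $i$-box containing $p$, and let $Q_i'\ne Q_i$ be the $i$-box containing the cell $(s,\alpha^{(i)}-(-1)^s)$. Because of carries the boxes $Q_i$ need not be nested, but they have the following property.

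\begin{claim}\label{cl:carry}
Let $i'\le i$. An $i'$-box that meets $Q_i$ is $Q_{i'}$ or $Q'_{i'}$. If $i<w$, it also meets $Q_{i+1}$.
\end{claim}

\begin{proof}
The cell of $Q_i$ that contains $p$ lies in $Q_{i'}$. Let $A$ and $D$ be the numbers formed by the bits $i'+1,\dots,i$ of $\alpha$ and $d$. If $s=0$, the other cell of $Q_i$ is $(1,\alpha^{(i)}-d^{(i)})$. It lies in $Q'_{i'}$ when $A<D$, and in $Q_{i'}$ otherwise. If $s=1$, the other cell is $(0,\alpha^{(i)}+d^{(i)})$. It lies in $Q'_{i'}$ when $A+D\ge2^{i-i'}$, and in $Q_{i'}$ otherwise. Each of the two inequalities remains true when $i$ increases by one.
\end{proof}

For every $i\in[w-1]$ and every $i$-cell, independently draw a uniform point of the cell, called its \emph{representative}. The \emph{members of stage $i$} are the representatives of the four cells of $Q_i$ and $Q'_i$. We index them by their box ($Q_i$ or $Q_i'$) and by whether their first coordinate equals $s$. We regard $p$ as the only member of stage $0$. Members with different indices count as different, even if they are the same point. There are $N_0=4(w-1)$ members besides $p$.

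A member of stage $i\ge1$ is given by its cell, its \emph{offset} (the last $w-i$ bits of its second coordinate), and its tail. Given $\Omega$ and $p$, all these offsets and tails are independent and uniform. Let $\pi$ consist of $p$ and all these offsets and tails. We have three facts.
\begin{enumerate}
\item[(a)] The variable $\pi$ is independent of $\Omega$, and $(\pi,d^{(i)})$ determines the members of stage at most $i$.
\item[(b)] The tails of the members are uniform, and independent of each other and of the tuple formed by $\Omega$ and all positions of members.
\item[(c)] Each single member is uniform and independent of $\Omega$. Indeed, for fixed $d$, the cell of a member of stage $i$ is the image of the $i$-cell of $p$ under a permutation of the $i$-cells.
\end{enumerate}

For a member $v$, let $O(v)$ consist of $d$, of $\an u$ for all members $u$, and of $L(u)$ for all members $u$ other than $v$. The next claim says that $O(v)$ tells little more about $L(v)$ than $N$ labels at the position of $v$ do.

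\begin{claim}\label{cl:pin}
For every member $v$, we have $H(L(v)\mid\an v)-H(L(v)\mid O(v))\le g+1$.
\end{claim}

\begin{proof}
Within this proof, let $\xi_1,\dots,\xi_{N_0}$ be the tails of the other members, and draw $\xi_{N_0+1},\dots,\xi_N$ afresh. By (b) and (c), the tuple $(\Omega,v,\xi_1,\dots,\xi_N)$ has the distribution used to define $g$. Let $v_r$ have the position of $v$ and the tail $\xi_r$.

Let $U$ consist of $d$ and the positions and labels of the other members. By (c), every member $u$ has $H(L(u)\mid u)\le c$. Hence
\[
H(U\mid\xi_1,\dots,\xi_{N_0})\le w+N_0(w+1+c)\le N-N_0 .
\]
For $N_0\le r\le N$, let $A_r$ consist of the position of $v$, of $\bY_r$, and of $L(v_{N_0+1}),\dots,L(v_r)$. Since $A_{r+1}$ determines $A_r$, $\an{v_{r+1}}$ and $L(v_{r+1})$,
\[
\sum_{r=N_0}^{N-1} I\bigl(U;L(v_{r+1})\mid A_r,\an{v_{r+1}}\bigr)\le H(U\mid A_{N_0})\le N-N_0 .
\]
Fix an $r$ whose term is at most $1$. The pair $(U,A_r)$ is determined by $\Omega$, the positions, and $\xi_1,\dots,\xi_r$. So by (b), the term is unchanged if we replace $v_{r+1}$ by $v$. As $(U,A_r,\an v)$ determines $O(v)$, we get
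\begin{align*}
H(L(v)\mid O(v))&\ge H(L(v)\mid U,A_r,\an v)\\
&\ge H(L(v)\mid A_r,\an v)-1\ \ge\ H(L(v)\mid\an v)-g-1. \qedhere
\end{align*}
\end{proof}

\paragraph{Choosing the stages.} Let $\delta_i$ be bit number $i+1$ of $d$. For $i\in[w]$, let $E_i$ consist of $\pi$, $d^{(i)}$, and the side information of the members of stage at most $i$. We build a set $J\subseteq[w-1]$ by considering $i=1,\dots,w-1$ in order. Let $\cL_i$ be the list of labels of the members whose stage is in $J$ and is less than $i$. Put
\[
\varepsilon_i=1-H(\delta_i\mid E_i,\cL_i)\ge0,
\]
and add $i$ to $J$ if $\varepsilon_i\le1/128$. The set $J$ is not random.

\begin{claim}\label{cl:exposed}
$\sum_{i=1}^{w-1}\varepsilon_i\le\lambda+4|J|(g+1)$.
\end{claim}

\begin{proof}
We have $\varepsilon_i=I(\delta_i;E_i)+I(\delta_i;\cL_i\mid E_i)$. Let $E$ consist of $\pi$, $Y(p)$, and the side information of all points whose tail is that of a member other than $p$. Then $(E,d^{(i)})$ determines $E_i$, so
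\[
\sum_i I(\delta_i;E_i)\le\sum_i I(\delta_i;E\mid d^{(i)})\le I(d;E)\le\lambda .
\]
The last inequality holds because, jointly with $\Omega$, the variable $E$ is distributed as $(\an p,\bY_{N_0})$ together with independent offsets.

Now order the $4|J|$ members with stage in $J$ by stage, and expand $I(\delta_i;\cL_i\mid E_i)$ by the chain rule. Let $v$ be one of them, of stage $i'$, and let $\cL$ be the list of labels that precede $L(v)$. Since $E_{i+1}$ determines $E_i$ and $\delta_i$, the total contribution of $v$ is
\[
\sum_{i=i'+1}^{w-1} I(\delta_i;L(v)\mid E_i,\cL)\le H(L(v)\mid E_{i'+1},\cL)-H(L(v)\mid E_w,\cL).
\]
Here $E_{i'+1}$ determines $\an v$, and $O(v)$ determines $(E_w,\cL)$. By Claim~\ref{cl:pin}, the contribution is at most $g+1$.
\end{proof}

\begin{claim}\label{cl:steps}
$|J|\le256(g+1)$.
\end{claim}

\begin{proof}
Let $F_i$ consist of $d^{(i)}$, the box $Q_i$, and the following data, listed by stage and cell: for each $i'\in J$ with $i'<i$ and each $i'$-box meeting $Q_i$, the pairs $(\an v,L(v))$ for the representatives $v$ of its two cells. Put $\psi_i=H(L(p)\mid\an p,F_i)$. By Claim~\ref{cl:carry}, $(p,F_{i+1})$ determines $F_i$, and $O(p)$ determines $F_w$. So $\psi_i$ is nonincreasing, and $\psi_1-\psi_w\le g+1$ by Claim~\ref{cl:pin}. It remains to show that $\psi_i-\psi_{i+1}\ge1/256$ for $i\in J$.

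Let $q$ be the representative of the cell of $Q_i$ that does not contain $p$, and let $X=(F_i,\an p,\an q)$. Since $(E_i,\cL_i)$ determines $X$, we have $H(\delta_i\mid X)\ge1-1/128$.

Put $\sigma=2^{w-i}$. Write the points $p$ and $q$, in the appropriate order, as $(0,C\sigma+\omega,\zeta)$ and $(1,C'\sigma+\omega',\zeta')$, and write $d=d^{(i)}\sigma+d'$, where $0\le\omega,\omega',d'<\sigma$. The variables $C,d^{(i)},\omega,\omega',d',\zeta,\zeta'$ are independent and uniform. Consider the event that
\[
(\zeta,\zeta')\text{ is decisive},\qquad C\ge d^{(i)},\qquad d'<\omega-\omega'\le\sigma/2 .
\]
The last condition has probability $\sum_{\Delta=1}^{\sigma/2}(\sigma-\Delta)\Delta/\sigma^3\ge1/16$, so the event has probability at least $1/64$. Under the first two conditions we have $C-C'=d^{(i)}$, and the two labels tell whether $\omega-\omega'\le d'$. Hence $(X,L(p),L(q))$ determines whether the event occurs. When it does, $\delta_i=0$. Thus $H(\delta_i\mid X,L(p),L(q))\le1-1/64$, and the chain rule gives
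\[
\frac1{128}\le I(\delta_i;L(p),L(q)\mid X)\le I(L(p);\delta_i,L(q)\mid X)+I(L(q);\delta_i,L(p)\mid X).
\]
The variable $F_i$ is determined by $\Omega$, $Q_i$, and the representatives of the $i'$-cells with $i'<i$. Given these, $p$ is uniform in $Q_i$ and $q$ is uniform in the other cell of $Q_i$. This distribution is unchanged if $p$ and $q$ are exchanged, so the two terms on the right are equal. Finally, $X$ determines $(\an p,F_i)$, and since $i\in J$, the pair $(\an p,F_{i+1})$ determines $X$, $\delta_i$ and $L(q)$. So the first term is at most $\psi_i-\psi_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Every $i\in[w-1]\setminus J$ has $\varepsilon_i>1/128$. By Claims~\ref{cl:exposed} and~\ref{cl:steps},
\[
w\le1+|J|+128\bigl(\lambda+4|J|(g+1)\bigr)\le(1+256+128+2^{17})(g+\lambda+1)^2\le400^2(g+\lambda+1)^2. \qedhere
\]
\end{proof}

\subsection{Intuition of the Construction}

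We want to apply Lemma~\ref{lem:shift} at every level of a tree, with the labels revealed at earlier levels as side information. The leak is small if these labels have fewer bits in total than the current level has nodes. But $\bY_N$ includes the side information of all positions, so one application could multiply the number of revealed labels by $W$. Giving every node $W$ children to compensate would add $w$ to $\log n$ for a gain of only $\sqrt w$.

We therefore give the values $m$ digits, and let $m$ consecutive levels use the digits $1,\dots,m$ in this order. The vertices compared at a level agree on all earlier digits, so they share the labels revealed for those digits. The factor $W$ is then paid only when we return to the first digit, once every $m$ levels.

\subsection{The Construction}\label{sec:construction}

Let $m\ge2$, and put
\begin{gather*}
w=m\lceil\log m\rceil,\qquad W=2^w,\qquad B=2W,\qquad h=m^2,\\
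c=hw,\qquad N=10w(w+c),\qquad K=14cmhN^2 .
\end{gather*}
For an integer $j$, let $t(j)\in[m]$ be congruent to $j$ modulo $m$. Put $K_j=KW$ if $t(j)=1$, and $K_j=K$ otherwise.

An \emph{address} is a sequence $x\in[K_1]\times\dots\times[K_{h+1}]$. The prefixes of addresses form a rooted tree $T_0$, which has $\nu_j=K_1\cdots K_j$ nodes at depth $j$. Each node $z$ of depth $j\in[h]$ has a \emph{secret} $d(z)\in\{0,\dots,W-1\}$. At depths $0$ and $h+1$ we set $d(z)=0$. We write $\bd$ for the vector of secrets.

The vertex set $V_0$ consists of all tuples $(x,s,e,a)$, where
\begin{itemize}
\item $x$ is an address, and the vertex is attached as a leaf to the node $x$ of $T_0$;
\item $s\in\{0,1\}$ is the \emph{side};
\item $e\in\{0,\dots,2h-1\}$ compensates for the growth of the thresholds with depth;
\item $a\in\{0,\dots,W-1\}^m$ is the vector of \emph{digits}.
\end{itemize}
For a vertex $(x,s,e,a)$ and a node $z$ of depth $j$, define
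\[
\val(x,s,e,a)=(-1)^s\Bigl(eB^{m+1}+\sum_{t=1}^m a_tB^{m+1-t}\Bigr),\qquad
\theta(z)=jB^{m+1}+\bigl(d(z)+\tfrac12\bigr)B^{m+1-t(j)} .
\]
These are integers of absolute value less than $\Lambda_0=2hB^{m+1}$, and $\theta$ is positive and strictly increasing with depth. They form a rooted model of a leaf power $G_\bd$, which we call a \emph{block}. Since $K=m^{O(1)}$, both $\Lambda_0$ and $n_0=|V_0|$ are $2^{O(m^2\log m)}$.

\begin{claim}\label{cl:adj}
Let $u=(x,0,e,a)$ and $v=(x',1,e-j,a')$ be vertices whose lowest common ancestor $z$ has depth $j\in[h]$. Let $t=t(j)$, and suppose that $a_{<t}=a'_{<t}$. Then $u$ and $v$ are adjacent if and only if $a_t-a'_t\le d(z)$.
\end{claim}

\begin{proof}
The number $(\val(u)+\val(v)-\theta(z))/B^{m+1-t}$ differs from $a_t-a'_t-d(z)-\frac12$ by at most $(W-1)/(B-1)<\frac12$.
\end{proof}

Call a pair of vertices \emph{relevant} if they have different sides and different addresses. Suppose that $\bd$ is random. A family of random variables $(L(v))_{v\in V_0}$ on the same probability space is \emph{valid} if the adjacency in $G_\bd$ of each relevant pair $u,v$ is a function of $L(u)$ and $L(v)$. The function may depend on $u$ and $v$.

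\begin{proposition}\label{prop:block}
If $\bd$ is uniform and $L$ is valid, then
\[
\frac1{n_0}\sum_{v\in V_0}H(L(v))\ \ge\ \gamma,\qquad\text{where }\ \gamma=h\Bigl(\frac{\sqrt w}{800}-2\Bigr).
\]
\end{proposition}

Since $\gamma/\log n_0=\Omega(\sqrt{m/\log m})$, this already shows that leaf powers have no implicit representation.

\subsection{The Revealed Sets Are Small}

For $j\in[h]$, the \emph{$j$-tail} of a vertex $(x,s,e,a)$ is the pair $(x_{>j},a_{>t(j)})$. For each $j$, draw $N$ uniform $j$-tails, which form the \emph{$j$-th pool}. All draws are independent of each other and of $(\bd,L)$. We write $\bxi$ for the collection of pools. For a vector of digits $a$ and $t=t(j)$, define two sets.
\begin{itemize}
\item $S_j(a)$ is the set of vertices whose first $t$ digits are $a_{\le t}$ and whose $j$-tail is in the $j$-th pool. It has at most $4hN\nu_j$ elements.
\item $A_j(a)$ is the set of vectors $a'$ such that $a'_{<t}=a_{<t}$ and $a'_{>t}$ is the second component of a tail in the $j$-th pool. It has at most $WN$ elements.
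\end{itemize}
The vertices whose labels we reveal are given by $Z_0(a)=\emptyset$ and
\[
Z_j^-(a)=Z_{j-1}(a)\cup\bigcup_{a'\in A_j(a)}Z_{j-1}(a'),\qquad Z_j(a)=Z_j^-(a)\cup S_j(a).
\]
These sets depend only on $a$ and $\bxi$.

\begin{claim}\label{cl:size}
For all $j\in[h]$ and all $a$, we have $|Z_j^-(a)|\le\nu_j/c$.
\end{claim}

\begin{proof}
Let $j_0=j-t(j)$. If $j_0<i<j$ and $a'\in A_j(a)$, then $a$ and $a'$ agree on their first $t(i)$ digits, so $S_i(a')=S_i(a)$ and $A_i(a')=A_i(a)$. By induction on $t(j)$, it follows that
\[
Z_j^-(a)=Z_{j_0}(a)\ \cup\bigcup_{j_0<i\le j}\ \bigcup_{a'\in A_i(a)}Z_{j_0}(a')\ \cup\bigcup_{j_0<i<j}S_i(a).
\]
We now use induction on $j$. Each set $Z_{j_0}(a')$ has at most $5hN\nu_{j_0}$ elements. Also $\nu_j\ge KW\nu_{j_0}$, and $\nu_j\ge K\nu_i$ for $i<j$. Therefore
\[
|Z_j^-(a)|\le(1+mWN)\frac{5hN\nu_j}{KW}+m\,\frac{4hN\nu_j}{K}\le\frac{14mhN^2}{K}\,\nu_j=\frac{\nu_j}{c}. \qedhere
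\]
\end{proof}

\subsection{Every Level Lowers the Entropy}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
The secrets of the ancestors of a vertex $v$ take $c$ bits and determine all adjacencies of $v$. Replacing $L(v)$ by these secrets preserves validity, so we may assume that $H(L(v))\le c$ for every $v$. For a set $Z$ of vertices, let $L(Z)$ be the list of their labels. Let $p=(x,s,e,a)$ be an independent uniform vertex, and put
\[
\Phi_j=H\bigl(L(p)\mid p,\bxi,L(Z_j(a))\bigr).
\]
The average that we must bound is $\Phi_0$, and $\Phi_h\ge0$. So it suffices to prove $\Phi_{j-1}-\Phi_j\ge\sqrt w/800-2$ for each $j\in[h]$.

Let $t=t(j)$ and $e^*=(e+sj)\bmod 2h$. The \emph{context} consists of $x_{\le j}$, $a_{<t}$, $e^*$, and all pools except the $j$-th. Each context defines a hidden shift problem. Its tails are the $j$-tails, and its shift is $d(x_{\le j})$. A point $(s',\alpha,\xi)$ stands for the vertex with address prefix $x_{\le j}$, side $s'$, third coordinate $(e^*-s'j)\bmod2h$, first digits $(a_{<t},\alpha)$, and $j$-tail $\xi$. The side information of a vertex with digits $a'$ is $L(Z_{j-1}(a'))$. Given the context, $p$ is a uniform point, and the $j$-th pool serves as $\xi_1,\dots,\xi_N$. Let $\bar g$ and $\bar\lambda$ be the gain and the leak, averaged over contexts.

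With probability at least $1/2$ we have $e^*\ge j$. In that case, Claim~\ref{cl:adj} shows that two tails are decisive whenever their coordinates $x_{j+1}$ differ, which holds for at least half of the pairs. Gain and leak are nonnegative in every context, so Lemma~\ref{lem:shift} gives
\[
\bar g+\bar\lambda+1\ge\sqrt w/800 .
\]

The labels appearing in $Y(p)$ and $\bY_N$ belong to vertices of $Z_j^-(a)$, and $p_1,\dots,p_N\in S_j(a)$. Hence $\bar g\le\Phi_{j-1}-\Phi_j$, and
\[
\bar\lambda\le I\bigl(d(x_{\le j});L(Z_j^-(a))\mid p,\bxi\bigr).
\]
Once $a$ and $\bxi$ are fixed, the set $Z_j^-(a)$ is fixed, while $x_{\le j}$ is still uniform among $\nu_j$ nodes with independent secrets. By~\eqref{eq:super} and Claim~\ref{cl:size}, the average of the information over these nodes is at most $c\,|Z_j^-(a)|/\nu_j\le1$. So $\bar\lambda\le1$, which completes the proof.
\end{proof}

\section{Lower Bounds for Every Threshold}\label{sec:stack}

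A single block has a threshold that is polynomial in its number of vertices. To reach thresholds just above $\log n$, we stack many small blocks. A label can then be much longer than a block has vertices, so we need a form of Proposition~\ref{prop:block} that counts only the part of a label related to the block. We keep the notation of Section~\ref{sec:construction} and put $R=n_0^3$.

\subsection{From Entropy to Shared Information}

We use two known results. By Pinsker's inequality, two distributions with Kullback--Leibler divergence $\kappa$ bits have total variation distance at most $\sqrt\kappa$. The second result is the strong functional representation lemma.

\begin{theorem}[Li and El Gamal~\cite{LE}]\label{thm:sfrl}
For finite random variables $\Theta,X$, there are a finite random variable $S$ independent of $\Theta$ and a function $X'$ of $(\Theta,S)$ such that $(\Theta,X')$ is distributed as $(\Theta,X)$ and
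\[
H(X'\mid S)\le I(\Theta;X)+\log(I(\Theta;X)+1)+4 .
\]
\end{theorem}

\begin{lemma}\label{lem:robust}
Let $\bd$ be a random vector of secrets whose entropy is $\lambda$ less than that of a uniform one. Let $X_{v,r}$, for $v\in V_0$ and $0\le r\le R$, be random variables, and write $X_r=(X_{v,r})_{v\in V_0}$. Suppose that, conditionally on some variable that determines $\bd$, the $X_{v,r}$ are independent and the distribution of $X_{v,r}$ does not depend on $r$. Suppose also that $X_0$ is valid. Then
\[
\gamma\le3\Gamma+n_0^2\lambda+8,\qquad\text{where }\ \Gamma=\frac1{n_0}\sum_{v}I(X_{v,0};\bd,X_1,\dots,X_R).
\]
\end{lemma}

\begin{proof}
The function $\varphi(r)=\sum_vI(X_{v,0};\bd,X_1,\dots,X_r)$ is nondecreasing, with values in $[0,n_0\Gamma]$. Choose $r<R$ with $\varphi(r+1)-\varphi(r)\le\Gamma/n_0^2$, and let $\Theta=(\bd,X_1,\dots,X_r)$.

Apply Theorem~\ref{thm:sfrl} to each pair $(\Theta,X_{v,0})$, choosing the variables $S_v$ and $\Theta$ mutually independent. Write $S=(S_v)_v$ and $X'=(X'_v)_v$. The average of $H(X'_v\mid S)$ over $v$ is at most $2\Gamma+5$, and the $X'_v$ are independent given $\Theta$. Fix an order on $V_0$. The divergence of the distribution of $(\Theta,X_0)$ from that of $(\Theta,X')$ is
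\[
\sum_vI\bigl(X_{v,0};(X_{u,0})_{u<v}\mid\Theta\bigr)
=\sum_vI\bigl(X_{v,0};(X_{u,r+1})_{u<v}\mid\Theta\bigr)
\le\varphi(r+1)-\varphi(r).
\]
So, except with probability $\sqrt\Gamma/n_0$, the decoding functions of $X_0$ give the right answer on $X'$ for all relevant pairs at once. By Pinsker's inequality again, we can generate from $\bd$ and fresh randomness a uniform vector $\bd^*$ with $\Pr[\bd^*\ne\bd]\le\sqrt\lambda$. It is independent of $S$.

Say that we \emph{fail} if $\bd^*\ne\bd$ or some relevant pair is decoded wrongly. Put $L(v)=X'_v$ if we do not fail. Otherwise, let $L(v)$ consist of a failure mark and the secrets in $\bd^*$ of the ancestors of $v$. Conditionally on any value of $S$, the vector $\bd^*$ is uniform and $L$ is valid for it. Moreover, $H(L(v)\mid S)\le H(X'_v\mid S)+1+c\Pr[\text{fail}]$, and $c\le n_0$. Proposition~\ref{prop:block} now gives
\[
\gamma\le2\Gamma+6+\sqrt\Gamma+n_0\sqrt\lambda\le3\Gamma+n_0^2\lambda+8. \qedhere
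\]
\end{proof}

\subsection{Stacking Blocks}

Let $M\ge1$ and $K'=50n_0^6$. We build a tree out of $M$ \emph{tiers} of copies of $T_0$. The root has $K'$ children, each the root of a copy in tier $1$. For $b<M$, each deepest node of a copy in tier $b$ has $K'$ children, each the root of a copy in tier $b+1$. If $\mu_b$ is the number of copies in tier $b$, then $\mu_{b+1}\ge K'\mu_b$. All copies get independent uniform secrets, and $D_b$ denotes the secrets of tier $b$.

To each deepest node of the whole tree, attach one leaf for each choice of $s,e,a$ as before and each $f\in\{0,\dots,2M-1\}$. Its value is the former value plus $(-1)^sf\Lambda_0$. The threshold of a node in tier $b$ is its former threshold plus $b\Lambda_0$, and the root has threshold $0$. This is a rooted model with numbers bounded by $2M\Lambda_0$. By Lemma~\ref{lem:model}, the resulting \emph{stacked graph} is a $k$-leaf power for all $k\ge16M\Lambda_0$. It has at most $2M(K'n_0)^M$ vertices.

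\begin{proposition}\label{prop:stack}
Every labeling scheme for the stacked graphs with parameters $m$ and $M$ has length $\beta\ge M(\gamma/8-2)$.
\end{proposition}

Fix such a scheme, and a labeling $L$ for each choice of the secrets. For a vertex $u$ and $b\ge0$, define its \emph{phase} $P_b(u)=(f+sb)\bmod2M$. We write $\|P-P'\|$ for cyclic distance modulo $2M$, so that $\|P_b(u)-P_{b'}(u)\|\le|b-b'|$.

For a fixed tier $b$, every vertex $u$ can be written uniquely as $[z,P,v,y]$. Here $z$ is the copy in tier $b$ above $u$, and $P=P_b(u)$. The element $v\in V_0$ consists of the address of $u$ inside $z$ together with $s,e,a$. The \emph{continuation} $y$ is the rest of the path to $u$, through the tiers after $b$. If $P\ge b$, then $f=P$ on side $0$ and $f=P-b$ on side $1$, so the terms added to the values and to the thresholds cancel. This gives the following.

\begin{claim}\label{cl:embed}
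Let $z$ be a copy in tier $b$, with secrets $\bd$, and let $P\ge b$. For every relevant pair $v,v'$ and all $y,y'$, the vertices $[z,P,v,y]$ and $[z,P,v',y']$ are adjacent if and only if $v$ and $v'$ are adjacent in $G_\bd$.\qed
\end{claim}

For every tier $b$, copy $z$ in that tier, phase $P$, element $v\in V_0$ and index $r\in[R]$, draw an independent uniform continuation $y$. We call $[z,P,v,y]$ a \emph{sample} of tier $b$ and phase $P$, and we distinguish samples by their indices. Let $\by$ be the collection of all these continuations.

Let $\cZ_b(P)$ be the set of samples of any tier $b'\le b$ whose phase is within distance $2(b-b')$ of $P$. Let $\cZ_b^-(P)$ consist of those with $b'<b$. By the triangle inequality,
\begin{equation}\label{eq:cone}
\cZ_b(P)\subseteq\cZ^-_{b^*}(P^*)\qquad\text{if }b<b^*\text{ and }\|P-P^*\|\le2(b^*-b).
\end{equation}
For an independent uniform vertex $p$ and $0\le b\le M$, put
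\[
\Psi_b=H\bigl(L(p)\mid p,\by,D_{\le b},L(\cZ_b(P_b(p)))\bigr),
\]
and put $\Psi_b=0$ for $b>M$. By~\eqref{eq:cone} this sequence is nonincreasing, and $\Psi_0\le\beta$. For an independent uniform phase $P$, put
\[
\lambda_b=\frac1{\mu_b}\,I\bigl(D_b;L(\cZ_b^-(P))\mid P,\by,D_{<b}\bigr).
\]

\begin{claim}\label{cl:leak}
$\sum_{b=1}^M\lambda_b\le\beta/n_0^2$.
\end{claim}

\begin{proof}
Index the samples of $\cZ_b^-(P)$ by their tier $b-i$, by the residue $\Delta$ such that their phase is $P+\Delta$, and by $z,v,r$. Order the indices by tier, and expand $\mu_b\lambda_b$ by the chain rule. A sample $u$ that is preceded by the set $\mathcal E$ of samples contributes
\[
H\bigl(L(u)\mid P,\by,D_{<b},L(\mathcal E)\bigr)-H\bigl(L(u)\mid P,\by,D_{\le b},L(\mathcal E)\bigr).
\]
We have $\|P_{b-i-1}(u)-P\|\le2i+1$ and $\|P_{b+3i}(u)-P\|\le6i$. So by~\eqref{eq:cone}, the set $\mathcal E$ contains $\cZ_{b-i-1}(P_{b-i-1}(u))$, and it is contained in $\cZ_{b+3i}(P_{b+3i}(u))$ if $b+3i\le M$.

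The continuation of $u$ is independent of $P$, of the secrets, and of the samples in $\mathcal E$. Hence the two entropies are unchanged if we replace $u$ by a vertex $p$ with the same copy, phase and $v$ but a fresh continuation, and condition on $p$ as well. For fixed $i,\Delta,r$, averaging over $P,z,v$ makes $p$ uniform, and $p$ determines $P,z,v$. The average contribution is therefore at most $\Psi_{b-i-1}-\Psi_{b+3i}$.

There are at most $(4i+1)Rn_0\mu_{b-i}$ samples of tier $b-i$ in $\cZ_b^-(P)$, so
\[
\lambda_b\le\sum_{i=1}^{b-1}\frac{(4i+1)Rn_0}{(K')^i}\,(\Psi_{b-i-1}-\Psi_{b+3i}).
\]
For fixed $i$, the differences add up over $b$ to at most $(4i+1)\beta$. Since $(4i+1)^2\le25^i$, we get $\sum_b\lambda_b\le50Rn_0\beta/K'=\beta/n_0^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stack}]
Fix a tier $b$, and choose a copy $z$ in it and a phase $P$ uniformly. The \emph{context} consists of $z$, $P$, the continuations of the samples of earlier tiers, $D_{<b}$, and $L(\cZ_b^-(P))$. Condition on a context, and let $\bd$ be the secrets of $z$. Define
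\[
X_{v,r}=\bigl(y,\ L([z,P,v,y])\bigr),
\]
where $y$ is the continuation of the corresponding sample if $r\ge1$, and a fresh uniform continuation if $r=0$. Given all the secrets, these variables are independent and their distributions do not depend on $r$. By Claim~\ref{cl:embed}, $X_0$ is valid when $P\ge b$, which has probability at least $1/2$.

Define $\Gamma$ and $\lambda$ as in Lemma~\ref{lem:robust}, in every context. The secrets of the copies in tier $b$ are independent, so by~\eqref{eq:super} the average of $\lambda$ is at most $\lambda_b$. Let $p=[z,P,v,y]$, with $v$ uniform and $y$ fresh. The average of $\Gamma$ is
\[
H\bigl(L(p)\mid p,\text{context}\bigr)-H\bigl(L(p)\mid p,\text{context},\bd,X_1,\dots,X_R\bigr).
\]
The first term is at most $\Psi_{b-1}$ by~\eqref{eq:cone}. The second is at least $\Psi_b$, because all the samples involved lie in $\cZ_b(P)$. Averaging Lemma~\ref{lem:robust} over contexts gives
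\[
\gamma/2\le3(\Psi_{b-1}-\Psi_b)+n_0^2\lambda_b+8 .
\]
Summing over $b$ and using Claim~\ref{cl:leak}, we obtain $M\gamma/2\le4\beta+8M$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is in Lemma~\ref{lem:upper}. Every matching is a $k$-leaf power, and vertices on different edges of a matching need different labels. So $\beta(n,k)=\Omega(\log n)$, and we may assume that $\rho$ exceeds a large constant.

There is an absolute constant $C$ such that the stacked graphs have at most $2^{CMm^2\log m}$ vertices, and are $k$-leaf powers whenever $k\ge M2^{Cm^2\log m}$. Let $m$ be the largest integer with $Cm^2\log m\le\rho/2$, so that $m=\Theta(\sqrt{\rho/\log\rho})$. Let $M=\lfloor(\log n)/\rho\rfloor$, which is at least $1$ because $\rho\le\log n$. The stacked graphs then have at most $n$ vertices. They are $k$-leaf powers, since $M2^{\rho/2}\le(2^\rho-4)\log n\le k$. By Proposition~\ref{prop:stack},
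\[
\beta(n,k)=\Omega\bigl(M\,m^{5/2}\sqrt{\log m}\bigr)=\Omega\!\left(\frac{\log n}{\rho}\cdot\frac{\rho^{5/4}}{(\log\rho)^{3/4}}\right).
\]
Finally, $\rho$ is bounded if and only if $k=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
For leaf powers, take $k=n$. Leaf powers belong to every class $GLP(q)$~\cite{DLN}, and they have mim-width at most $1$~\cite{JKST}. As seen in the proof of Lemma~\ref{lem:upper}, an $n$-leaf power on $n$ vertices is an induced subgraph of a power of a tree with at most $4n^2$ nodes, which gives the bound for powers of trees. An induced-universal graph with $u$ vertices yields labels of $\lceil\log u\rceil$ bits, so none of polynomial size exists.
\end{proof}

\section{Conclusion}

Deciding whether two leaves of a tree are close requires more than $O(\log n)$ bits per leaf as soon as the threshold grows faster than $\log n$, although the whole graph can be stored in $O(n\log n)$ bits. The exact label length remains open. For unrestricted thresholds it lies between $(\log n)^{5/4-o(1)}$ and $O(\log^2n)$. Is deciding closeness as hard as computing the distance?

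Our argument loses in two places. Lemma~\ref{lem:shift} extracts only $\sqrt w$ bits from a secret of $w$ bits, and a digit can be reused only after the tree has branched by a factor of $2^w$. We do not know whether either loss is necessary. It would also be interesting to identify the hereditary subclasses of leaf powers that do have an implicit representation.

\end{document}
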